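\documentclass[12pt]{article}
\usepackage{cite}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\h}{\mathcal{H}}
\newcommand{\loss}{\operatorname{loss}}

\title{\bf An Erd\H{o}s--S\'os type theorem for simple uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gy\H{o}ri, Katona and Lemons \cite{GKL} showed that for $r\ge k\ge 3$ an $r$-uniform hypergraph with no Berge path of length $k$ has at most $\frac{(k-1)n}{r+1}$ hyperedges. Gy\H{o}ri, Salia, Tompkins and Zamora \cite{GSTZ} obtained the same sharp bound for every $k$-edge tree other than a star, but only for $r\ge k(k-2)$. We prove it for $r\ge 4k-3$ and, as $k\to\infty$, for $r\ge(1+o(1))k$. For large trees in which a positive proportion of the vertices are leaves, and hence for almost all trees, we prove it in the whole range $r\ge k$.
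\end{abstract}

All hypergraphs are simple, that is, they have no repeated hyperedges. A hypergraph $\h$ has $n$ vertices and $e(\h)$ hyperedges. We write $E(v)$ for the set of hyperedges containing a vertex $v$, and put $d(v)=|E(v)|$ and $d_F(v)=|E(v)\cap F|$. A family of hyperedges \emph{spans} the vertices in its union.

A \emph{Berge copy} of a graph $T$ in $\h$ consists of distinct vertices of $\h$, one for each vertex of $T$, and distinct hyperedges, one for each edge of $T$, such that the hyperedge assigned to an edge contains the vertices assigned to its ends. If there is no such copy, then $\h$ is \emph{$T$-free}.

The Erd\H{o}s--Gallai theorem was extended to Berge paths by Gy\H{o}ri, Katona and Lemons \cite{GKL} and, for paths of length $r+1$, by Davoodi, Gy\H{o}ri, Methuku and Tompkins \cite{DGMT}. For short paths the answer is as follows.

\begin{theorem}[Gy\H{o}ri--Katona--Lemons, \cite{GKL}]\label{gkl}
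If $r\ge k\ge3$ and an $r$-uniform hypergraph $\h$ has no Berge path with $k$ edges, then $e(\h)\le\frac{(k-1)n}{r+1}$.
\end{theorem}

Now let $T$ be any tree with $k$ edges. For $k>r+1>3$, Gerbner, Methuku and Palmer \cite{GMP} derived the sharp bound $\frac nk\binom kr$ from the Erd\H{o}s--S\'os conjecture. That conjecture was proved in 2026 by GPT-6 Astra (see \cite{Fr,MV}). For $k\le r$ the best sharp result is the following.

\begin{theorem}[Gy\H{o}ri--Salia--Tompkins--Zamora, \cite{GSTZ}]\label{gstz}
Let $T$ be a tree with $k$ edges which is not a star. If $r\ge k(k-2)$, then every $T$-free $r$-uniform hypergraph satisfies $e(\h)\le\frac{(k-1)n}{r+1}$.
\end{theorem}

The quadratic condition on $r$ has carried over to later work, for instance on Berge forests \cite{ZGY}. Comparing the two theorems leads to the following question.

\begin{problem}\label{prob}
Does the bound of Theorem~\ref{gstz} hold for all $r\ge k$?
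\end{problem}

Call a vertex of a tree \emph{inner} if it is not a leaf. Our result is

\begin{theorem}\label{main}
Let $T$ be a tree with $k$ edges and $a$ inner vertices which is not a star. Every $T$-free $r$-uniform hypergraph $\h$ satisfies
\[
e(\h)\le\frac{(k-1)n}{r+1},
\]
provided that one of the following holds:
\begin{itemize}
\item[(i)] $r\ge k+3a$;
\item[(ii)] $r\ge k$ and $r\ge a+\delta k$, where $\delta>0$ and $k\ge k_0(\delta)$.
\end{itemize}
\end{theorem}

Equality is attained when $r+1$ divides $n$, by disjoint sets of $r+1$ vertices carrying $k-1$ hyperedges each. The bound fails for $r=k-1$, as the complete hypergraph on $k$ vertices shows.

Since $a\le k-1$, part (i) covers all $r\ge4k-3$, and part (ii) covers all $r\ge(1+\delta)k$ for large $k$. Part (ii) also answers Problem~\ref{prob} completely for large trees with linearly many leaves. This includes almost all labelled trees, which have $(1/\mathrm{e}+o(1))k$ leaves. We do not settle Problem~\ref{prob} for trees with $o(k)$ leaves when $r=k+o(k)$, or for small $k$ when $r<k+3a$.

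We actually prove a statement in which vertices of low degree count for less.

\begin{theorem}\label{strong}
Let $k\ge4$, and let $T$ and $r$ satisfy (i) or (ii). Then there is a number $D$ with $0<D\le\frac{k-1}2$ such that every $T$-free $r$-uniform hypergraph satisfies
\begin{equation}\label{goal}
(r+1)\,e(\h)\le\frac{k-1}{D}\sum_{v}\min\{d(v),D\}.
\end{equation}
\end{theorem}

Each vertex contributes at most $k-1$ to the right side of \eqref{goal}. The only tree with three edges other than the star is the path. So Theorems~\ref{gkl} and~\ref{strong} imply Theorem~\ref{main}.

One step of our proof resembles the method of \cite{DGMT}. There, each vertex added to a path is paid for by shrinking the hyperedges by one vertex, and the statement is strengthened so that it holds from every starting vertex. In Lemma~\ref{count} we likewise shrink a hyperedge once for each vertex already used. We do this reversibly, so that a random copy of a tree can be generated from any of its inner vertices. To keep the hyperedges distinct we borrow the counting of marked orderings from the proof of the Erd\H{o}s--S\'os conjecture \cite{Fr,MV}. The treatment of clusters of $k-1$ hyperedges, in Lemma~\ref{minimal}(b) and in the proof of part (i), follows \cite{GSTZ}.

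From now on $k\ge4$, $r\ge k$, and $\h$ is $r$-uniform and $T$-free. An edge of $T$ is \emph{pendant at} $z$ if it joins $z$ to a leaf. A \emph{twig} is an inner vertex with exactly one inner neighbour. Since $T$ is not a star, it has at least two twigs. Let $t$ be a twig with the fewest pendant edges, say $c$, and let $p$ be its inner neighbour. Note that $c\le\frac{k-1}2$.

To \emph{place} part of $T$ is to map some inner vertices injectively to vertices and some edges injectively to hyperedges. We require that the inner ends of each placed edge are placed, and that its hyperedge \emph{fits} it, meaning that it contains the images of these ends. Leaves can be ignored. Indeed, $T$ has $\ell=k+1-a\ge2$ leaves. Once the inner vertices are placed, one hyperedge has at least $\ell-1$ unused vertices, and any two together have at least $\ell$. By Hall's theorem a placement of all of $T$ extends to a Berge copy. Thus $T$ cannot be placed in $\h$.

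Let $T'$ be $T$ minus one pendant edge at $t$. A hyperedge $e$ is \emph{terminal} if $T'$ can be placed with $tp$ on $e$. In every placement of $T'$, all hyperedges containing the image of $t$ are used.

\begin{lemma}\label{count}
Let $w:V(\h)\to[0,1]$ satisfy $w(f):=\sum_{v\in f}w(v)\ge a$ for every hyperedge $f$. Then
\[
\sum_f w(f)\le(k-2)\sum_v w(v)+\sum_{e\ \mathrm{terminal}}\ \sum_{\substack{v\in e\\ d(v)\le k-1}}\frac{w(v)}{d(v)}.
\]
\end{lemma}

\begin{proof}
For each hyperedge $f$, the vector $(a\,w(v)/w(f))_{v\in f}$ has entries in $[0,1]$ with sum $a$. It is therefore a convex combination of indicator vectors of $a$-sets. So there are numbers $\omega_f(A)\ge0$, indexed by the $a$-subsets of $f$, with $\sum_{A\ni v}\omega_f(A)=w(v)$ for all $v\in f$. To \emph{shrink $f$ around $v$} is to choose an $a$-set $A\ni v$ with probability $\omega_f(A)/w(v)$. Only vertices of positive weight will occur.

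Build $T'$ through subtrees $R_1\subset\dots\subset R_{k-1}=T'$, one edge at a time, starting with $R_1=tp$. The word ``inner'' always refers to $T$. A \emph{word} is a sequence of distinct hyperedges, called its letters.

Suppose $R_i$ has $j$ inner vertices and $z$ is one of them. An \emph{explorer} of $R_i$ from $z$ is a randomized algorithm whose input is a vertex $v$ and a word whose first letter contains $v$. It reads the letters from left to right without looking ahead, and it fails if the word ends too early. Otherwise it halts with a placement of $R_i$ which sends $z$ to $v$ and uses only letters it has read. We require that the images of the other $j-1$ inner vertices are chosen one after another, the $l$-th uniformly from a set $C_l$ of exactly $a-l$ vertices determined by what has happened so far. A \emph{run} is the record of a successful execution: the vertex $v$, the letters read and all random choices. Its \emph{weight} is $w(v)$ times the product of the probabilities of these choices.

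We construct explorers of $R_i$ from all its inner vertices, together with bijections between their sets of runs which preserve the weight, the output and the set of letters read. For $R_1$, both explorers read the first letter $f$, shrink it around $v$ to a set $A$, and choose the other end uniformly from $A\setminus\{v\}$. Such a run has weight $\omega_f(A)/(a-1)$ from either end.

Let $R_{i+1}$ arise by joining $z\in R_i$ to a new vertex $z'$. We continue every explorer of $R_i$ as follows. When it halts, let $v$ be the image of $z$. It reads on, skipping a word $\sigma$, until it meets a letter $f\ni v$, and it places $zz'$ on $f$. If $z'$ is a leaf, then nothing more is done, and the bijections extend in the obvious way.

If $z'$ is inner, the explorer next shrinks $f$ around $v$ to a set $A$. Let $\tau$ be the run from $z$ that corresponds to the run just completed, and let $v_l\in C_l$, for $1\le l<j$, be the vertices chosen in $\tau$. Put $A_1=A\setminus\{v\}$. Given $A_l$ with $|A_l|=a-l=|C_l|$, take a bijection $\pi_l:C_l\to A_l$ which is the identity on $C_l\cap A_l$, selected from the two sets by a fixed rule. Put
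\[
A_{l+1}=A_l\setminus\{\pi_l(v_l)\}.
\]
Then $A_j$ has $a-j\ge1$ vertices and contains none of $v,v_1,\dots,v_{j-1}$. The image $u$ of $z'$ is chosen uniformly from $A_j$. The runs of each continued explorer now correspond to the tuples $(\tau,\sigma,f,A,u)$.

We also need an explorer from $z'$. Given $u$ and a first letter $f\ni u$, it places $zz'$ on $f$, shrinks $f$ around $u$ to a set $A$, and chooses the image $v$ of $z$ uniformly from $A\setminus\{u\}$. It skips a word $\sigma$ until it reaches the next letter containing $v$. From that letter on it simulates the explorer of $R_i$ from $z$, with one change: the $l$-th vertex is chosen uniformly from $C_l\setminus\{\pi_l^{-1}(u)\}$, a set of size $a-l-1$. This restriction says exactly that $u$ remains in $A_{l+1}$. Hence its runs correspond to the same tuples, the letters being read in the order $f$, then $\sigma$, then those of $\tau$. In both descriptions the weight is
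\[
\frac{\omega_f(A)\,P}{(a-1)(a-2)\cdots(a-j)},
\]
where $P$ is the product of the probabilities of the shrinkings in $\tau$. This completes the construction.

Order the $m=e(\h)$ hyperedges uniformly at random. For every vertex $v$ and every letter containing $v$, start an explorer of $R_i$ at $v$ from that letter, and count $w(v)$ if it succeeds. Let $N_i$ be the expected total. A word of length $q$ occurs as a block in $(m-q+1)!$ orderings. By the bijections, $N_i$ therefore does not depend on which explorer is used. Clearly $N_1=\sum_fw(f)$.

Compute $N_i-N_{i+1}$ with the explorer from $z$. This difference counts the occurrences of runs, started at some $v$, such that no letter after the block contains $v$. Interchanging the parts of the ordering before and after the block, we may count instead those with no such letter before the block. These start at the first letter containing $v$, so there is just one possible start for each $v$. Hence $N_i-N_{i+1}\le\sum_vw(v)$, and
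\[
N_{k-1}\ge\sum_fw(f)-(k-2)\sum_vw(v).
\]
Finally compute $N_{k-1}$ with the explorer from $t$, which places $tp$ on its first letter $e$. A run started at $v$ uses all of $E(v)$. So $d(v)\le k-1$, the hyperedge $e$ is terminal, and $e$ is the first member of $E(v)$ in the ordering. For given $v$ and $e$ the last event has probability $1/d(v)$. The lemma follows.
\end{proof}

Put $\mu(u)=k-1-d(u)$ if $d(u)\le k-1$, and $\mu(u)=1$ otherwise. The next lemma shows that vertices of a terminal hyperedge with small $\mu$ lie in almost the same hyperedges.

\begin{lemma}\label{twins}
Let $e$ be terminal and let $M\ge0$ be an integer. Suppose at least $a+2M$ vertices $u\in e$ have $\mu(u)\le M$. Then some $u_0\in e$ has $k-1-M\le d(u_0)\le k-1$, and all but at most $2M$ vertices $u\in e$ satisfy
\[
d(u)\le k-1\quad\text{and}\quad|E(u)\setminus E(u_0)|\le\mu(u)+3M.
\]
\end{lemma}

\begin{proof}
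Take a placement of $T'$ with $tp$ on $e$. Let $F_0$ be the hyperedges it uses for the $k-c$ edges not pendant at $t$. Call $u\in e$ a \emph{candidate} if these edges can be placed on $F_0$ with $t$ on $u$. Since $T$ cannot be placed, a candidate lies in at most $c-1$ hyperedges outside $F_0$. So $d(u)\le k-1$, and $u$ misses at most $\mu(u)$ members of $F_0$.

Choose $u_0\in e$ with $\mu(u_0)\le M$ which is not the image of any of the $a-1$ inner vertices other than $t$. Every vertex of $e$ which is not such an image is a candidate. Suppose $u\in e$ is the image of $z\ne t$ and all hyperedges placed at $z$ contain $u_0$. Then we can put $z$ on $u_0$ and $t$ on $u$, so $u$ is a candidate too. Thus all but at most $2M$ vertices of $e$ are candidates, and at least $a$ candidates have $\mu\le M$.

Let $u\ne u_0$ be a candidate. If $c\le\mu(u)+2M$, then $|E(u)\setminus E(u_0)|\le c-1+M$, which suffices. Otherwise let $t'$ be another twig, with $c'\ge c$ pendant edges. Put $t$ on $u$, put $t'$ on $u_0$, and put the other inner vertices on candidates with $\mu\le M$. Each of the $k-c-c'$ edges not pendant at $t$ or $t'$ is fitted by more than $k-2c$ members of $F_0$, so these edges can be placed greedily. Afterwards each of $u$ and $u_0$ lies in at least $c'$ unused hyperedges. If $|E(u)\cup E(u_0)|\ge k$, then together they lie in at least $c+c'$, and Hall's theorem completes a placement of $T$. Hence $|E(u)\cup E(u_0)|\le k-1$, which gives $|E(u)\setminus E(u_0)|\le M$.
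\end{proof}

Fix $D$ with $c\le D\le\frac{k-1}2$, and put $\lambda=\frac{k-1}D\ge2$ and $\rho=\frac{k-1}{k-2}$. Note that $\rho\le\lambda$ and $\rho r\ge r+1$. A vertex is \emph{small} if $d(v)\le D$ and \emph{big} otherwise.

For a set $G$ of hyperedges, let $\loss(G)$ be the decrease of the right side of \eqref{goal} when $G$ is deleted. Every vertex contributes a no\-n\-negative amount to it. A small vertex contributes $\lambda d_G(v)$. A big vertex lying in $q$ hyperedges outside $G$ contributes at least $k-1-\lambda q$.

A \emph{closed cluster} is a family of $k-1$ hyperedges such that no big vertex it spans lies in any other hyperedge. A \emph{minimal counterexample} is a $T$-free $r$-uniform hypergraph which violates \eqref{goal} and has as few hyperedges as possible.

\begin{lemma}\label{minimal}
A minimal counterexample has the following properties.
\begin{itemize}
\item[(a)] We have $\loss(G)<(r+1)|G|$ for every nonempty $G$. In particular, every hyperedge has more than $r-\frac{r+1}{\lambda}$, and so at least $r/2$, big vertices.
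\item[(b)] There is no closed cluster.
\item[(c)] Let $\theta>0$ and $\beta=1-\rho\theta>0$. If every hyperedge has at least $a/\theta$ big vertices, then some terminal hyperedge $e$ satisfies $\sum_{u\in e}\mu(u)<(k-2)/\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $\h-G$ satisfies \eqref{goal} and $\h$ does not. For its second assertion, let $G$ be a single hyperedge.

For (b), suppose a closed cluster $F$ spans $q$ big vertices. Each of them contributes $k-1$ to $\loss(F)$. If $q\le r-1$, every member of $F$ has at least $r-q$ small vertices, so $\loss(F)\ge(k-1)(2r-q)$. If $q=r$, then by simplicity at least $k-2$ members of $F$ have a small vertex, so $\loss(F)\ge(k-1)r+2(k-2)$. In both cases, and also if $q\ge r+1$, we get $\loss(F)\ge(r+1)(k-1)$, contrary to (a).

For (c), let $w(v)$ be $0$ for small vertices, $\theta$ for big vertices with $d(v)\le k-2$, and $1$ otherwise. Then $w(f)\ge a$ for all $f$. For $v\in f$ put $s(v,f)=\lambda$ if $v$ is small. If $v$ is big, put
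\[
s(v,f)=\rho w(v)+\frac{(k-1)(1-w(v))}{d(v)},
\]
but subtract $\rho w(v)/d(v)$ when $f$ is terminal and $d(v)\le k-1$. By Lemma~\ref{count}, multiplied by $\rho$, the sum of all $s(v,f)$ is at most the right side of \eqref{goal}. Hence $\sum_{u\in e}s(u,e)<r+1$ for some hyperedge $e$.

If $f$ is not terminal, then $s(v,f)\ge\rho$ for all $v\in f$. So $e$ is terminal. For big $u\in e$, direct calculation gives
\[
s(u,e)=\begin{cases}1+\dfrac{1}{k-2}&\text{if }d(u)\ge k,\\[6pt] 1+\dfrac{\beta\mu(u)}{d(u)}&\text{if }d(u)\le k-1.\end{cases}
\]
As small vertices have $s\ge2$, there are none in $e$. Thus $s(u,e)\ge1+\beta\mu(u)/(k-2)$ for all $u\in e$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong} under (i)]
Let $D=\frac{k-1}2$ and consider a minimal counterexample. Lemma~\ref{minimal}(c) applies with $\theta=2a/r$. Since $2a/(k-2)\le3$, we have
\[
(r-a+1)\beta\ge r-a+1-2a\rho\ge k-2.
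\]
So some terminal hyperedge has at least $a$ vertices with $\mu=0$. By Lemma~\ref{twins} with $M=0$, these vertices all lie in the same family $F$ of $k-1$ hyperedges, and in no other hyperedge.

By Lemma~\ref{minimal}(b), some big vertex $h$ lies in both an $f\in F$ and a $g\notin F$. Put $t$ on $h$ and $tp$ on $f$. Since $d(h)\ge c+1$, we can put the pendant edges at $t$ on $g$ and $c-1$ further hyperedges. Put the other inner vertices on the vertices with $\mu=0$ just found. At least $k-1-c$ members of $F$ are unused, and they fit all the remaining $k-1-c$ edges. This places $T$, a contradiction.
\end{proof}

For part (ii) we may now assume $r\le4k$. We may also assume that $1/\delta$ is an integer. From here on $k$ is large, and constants in $O(\cdot)$ depend only on $\delta$. We first find a family of about $k$ nearly equal hyperedges.

\begin{lemma}\label{near}
There is an integer $C=C(\delta)\ge1$ with the following property. Suppose $r\ge a+\delta k$, and every hyperedge of a minimal counterexample has at least $a+\delta k/25$ big vertices. Then there is a hyperedge $e$ such that $F=\{f:|f\cap e|\ge k/4\}$ satisfies
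\[
k-C\le|F|\le k+C\qquad\text{and}\qquad\sum_{f\in F}|e\setminus f|\le Ck.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{minimal}(c) with $\theta=1-\delta/30$, so that $\beta\ge\delta/40$. We get a terminal $e$ with $\sum_{u\in e}\mu(u)<40k/\delta$. For $M=80/\delta^2$, at most $\delta k/2$ vertices of $e$ have $\mu>M$, so Lemma~\ref{twins} applies. Put $F^*=E(u_0)$. Apart from at most $2M$ exceptions, the vertices $u\in e$ satisfy
\[
|E(u)\setminus F^*|\le\mu(u)+3M\quad\text{and hence}\quad|F^*\setminus E(u)|\le2\mu(u)+3M.
\]
Summing the second inequality gives $\sum_{f\in F^*}|e\setminus f|=O(k)$, whence $|F^*\setminus F|=O(1)$. Summing the first gives $|F\setminus F^*|=O(1)$, since each member of $F$ contains at least $k/4-2M$ non-exceptional vertices of $e$. As $|F^*|=k+O(1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong} under (ii)]
Define the integers
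\[
L_0=\frac{8C}\delta,\quad K_0=C+2L_0,\quad L=\frac{20K_0}\delta+C+2,\quad K=C+(2L+1)^2.
\]
For an edge $zy$ of $T$, the component of $T-zy$ containing $y$ is a \emph{branch} with root $y$, attached to $z$. We distinguish three cases. In each we choose $D$ and show that there is no minimal counterexample.

\medskip\noindent\emph{Case 1: some vertex $y$ has at least $(k+1)/2$ pendant edges.} Let $D=\frac{k-1}2$. If all degrees were at most $k-2$, the right side of \eqref{goal} would be at least $\rho r\,e(\h)$. So some $v$ has $d(v)\ge k-1$. Put $y$ on $v$. At most $D$ edges are not pendant at $y$, big vertices have degree more than $D$, and each hyperedge has at least $r/2>a-1$ big vertices. So these edges can be placed greedily, moving away from $y$ and using big vertices only. If $d(v)\ge k$, the pendant edges at $y$ can then be added.

If $d(v)=k-1$, then by Lemma~\ref{minimal}(b) some big $h$ lies in both an $f\in E(v)$ and a $g\notin E(v)$. Begin the greedy procedure by putting an inner neighbour $z$ of $y$ on $h$, the edge $yz$ on $f$, and another edge at $z$ on $g$. Since $v\notin g$, the pendant edges at $y$ can again be added. Either way $T$ is placed, a contradiction.

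\medskip
Assume from now on that Case 1 does not hold. We are in \emph{Case 2} if some vertex $y$ has $K$ attached branches with inner roots and fewer than $K$ edges each. There we let $D=\delta k/20$.

Otherwise we are in \emph{Case 3}. Let $T_y$ be a branch with the least number $b\ge K$ of edges, with root $y$ and attached to $z$. The branches attached to $y$ within $T_y$ have fewer than $K$ edges, and fewer than $K$ of them have inner roots. So fewer than $K^2$ edges of $T_y$ are not pendant at $y$. As Case 1 fails, the other component of $T-zy$ also has at least $K$ edges. Rooted at $z$, it contains an inclusion-minimal branch with at least $K$ edges. This branch has at least $b$ edges, and the same description applies to it. Hence $b\le\frac{k-1}2$ and $T$ has at least $2(b-K^2)$ leaves. In Case 3 we let $D=\max\{\delta k/20,b\}$.

In both cases $c\le D$, since every branch with an inner root contains a twig, and $\lambda\le20/\delta$. We check the hypothesis of Lemma~\ref{near} using Lemma~\ref{minimal}(a). If $D=\delta k/20$, each hyperedge has at least $r-\delta k/4$ big vertices. If $D=b>\delta k/20$, it has at least $k-D-1\ge a+D-2K^2-2$. Both numbers are at least $a+\delta k/25$. Take $e$ and $F$ from Lemma~\ref{near}, and call the hyperedges not in $F$ \emph{outer}.

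Let $S_0$ be the set of vertices of $e$ missing at most $L_0$ members of $F$. Let $S\supseteq S_0$ be the set of all vertices missing at most $L$ members of $F$. Vertices of $S$ are big. We have $|e\setminus S_0|\le\delta k/8$. So $|S_0|\ge a$, and every member of $F$ contains at least $k/8$ vertices of $S_0$.

Call a big vertex \emph{remote} if $d_F(v)<D/2$. It then lies in more than $D/2$ outer hyperedges. Since $\sum_{f\in F}|f\setminus e|\le Ck$, only $O(1)$ big vertices outside $e$ are not remote. An outer hyperedge has at least $k/2$ big vertices, fewer than $k/4$ of them in $e$. So it contains at least $k/5$ remote vertices.

We shall finish placements in the following way. Suppose $O(1)$ inner vertices and some edges have been placed, and every placed end of an unplaced edge lies in $S$. Let $F'\subseteq F$ be a set of unused hyperedges, at least as many as there are unplaced edges. Then $T$ can be placed in each of these situations.
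\begin{itemize}
\item[(A)] $|F'|$ exceeds the number of unplaced edges by at least $2L$, or by at least $2L_0$ if the placed ends in question lie in $S_0$.
\item[(B)] Some placed vertex with more than $2L$ unplaced pendant edges lies in every member of $F'$.
\item[(C)] $T$ has a matching of $(2L+1)^2$ edges none of whose ends is placed.
\end{itemize}
Indeed, put the remaining inner vertices on unused vertices of $S_0$. Each unplaced edge is then fitted by all but $2L$ (respectively $2L_0$) members of $F'$. So in (A) the edges can be placed greedily. In general Hall's condition holds as soon as every member of $F'$ fits more than $2L$ unplaced edges, and this is so in (B). In (C) we arrange it as follows. Place the inner ends of one matching edge in $S_0$. For each of the at most $2L$ members $f\in F'$ not fitting it, place the inner ends of a further matching edge in $f\cap S_0$. Perform $2L+1$ such rounds.

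\medskip\noindent\emph{Case 2.} Each of the $K$ branches contains a twig with fewer than $K$ pendant edges. Any $(2L+1)^2$ of the branches supply a matching for (C). In particular $|F|\le k-1$. Write $|F|=k-1-\nu$, so $0\le\nu<C$.

Call $f\in F$ \emph{full} if $|e\setminus f|\le k/(4C)$. All but $O(1)$ members of $F$ are full, and any $C$ full hyperedges share at least $k/2$ vertices of $S_0$. Let $Q$ be the set of big vertices that are not remote. Form a bipartite graph by joining each vertex of $Q$ to the outer hyperedges containing it, and each remote vertex to the full hyperedges containing it.

Suppose this graph has a matching covering vertices $u_1,\dots,u_{\nu+1}$ of $\h$. A vertex of $Q$ lies in at least $D/2-O(1)$ full hyperedges, and a remote vertex lies in more than $D/2$ outer ones. So we can choose distinct full $f_i\ni u_i$ and distinct outer $g_i\ni u_i$. Put twigs from $\nu+1$ different branches on the $u_i$. Put their inner neighbours on unused vertices of $S_0\cap\bigcap_if_i$, using $f_i$ for the connecting edges. Put one pendant edge of the $i$-th twig on $g_i$, and place the other pendant edges of these twigs greedily. At least $\nu+1=k-|F|$ of the used hyperedges are outer, so enough of $F$ is unused. By (C), $T$ can be placed, a contradiction.

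By K\H{o}nig's theorem the graph therefore has a cover of size at most $\nu$. Let $X$ be the set of vertices of $\h$ in the cover, and let $G$ be the set of outer hyperedges in it. Then $|F\cup G|\le k-1-|X|$. Each vertex of $Q\setminus X$ lies only in members of $F\cup G$, so it contributes $k-1$ to $\loss(F\cup G)$. Put $i=r+1-|Q\cup X|$.

Suppose $i\ge1$. In each of the $k-O(1)$ full hyperedges not in the cover, all big vertices belong to $Q\cup X$. By simplicity, all but at most one of these hyperedges contain at least $\max\{1,i-1\}\ge i/2$ small vertices. Here $\lambda\ge19$, so the small vertices contribute at least $i(k-1)$. Whatever the sign of $i$, we obtain
\[
\loss(F\cup G)\ge(k-1)(r+1-|X|)\ge(r+1)(k-1-|X|),
\]
contradicting Lemma~\ref{minimal}(a).

\medskip\noindent\emph{Case 3.} Suppose a hyperedge $g$ contains a vertex $h\in S$ and a big vertex $u\ne h$ which lies in more than $q$ outer hyperedges, where $q\le K$. Put $z$ on $h$, $zy$ on $g$ and $y$ on $u$. Place $T_y$ greedily on big vertices, starting with the edges at $y$. This is possible because big vertices have degree at least $b+1$. Use an outer hyperedge whenever one is available, and choose a remote vertex in it whenever a new inner vertex is needed. Then at least $q$ edges of $T_y$ go to outer hyperedges. Indeed, either $q$ edges at $y$ do, or all inner neighbours of $y$ in $T_y$ are on remote vertices and we can continue along outer hyperedges. So the number of unused members of $F$ exceeds the number of unplaced edges by at least $q-C$.

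We apply this twice, each time with (A). Taking $g\in F$, $h\in S_0$ and $q=K_0$ shows that a big vertex spanned by $F$ lies in at most $K_0$ outer hyperedges. Taking $g$ outer, $u$ remote and $q=K$ shows that no outer hyperedge meets $S$.

Now consider the contribution of a vertex $v$ spanned by $F$ to $\loss(F)$. If $v$ is small, it is $\lambda d_F(v)\ge\rho\,d_F(v)$. If $v$ is big and not in $S$, it is at least
\[
k-1-\lambda K_0\ge\rho(k+C-L)\ge\rho\,d_F(v).
\]
If $v\in S$, it is $k-1$, which is at least $\rho\,d_F(v)$ unless $d(v)\ge k-1$. Since $\loss(F)<\rho r|F|$, some $v\in S$ has $d(v)\ge k-1$. Choose $k-1$ hyperedges containing $v$. They form a family $F_1\subseteq F$.

By Lemma~\ref{minimal}(b), some big $h$ lies in both an $f\in F_1$ and a $g\notin F_1$. We may assume $h\ne v$: otherwise $g\in F$, and we can replace $h$ by another vertex of $g\cap S_0$, changing $f$ accordingly. Put $t$ on $h$, $tp$ on $f$, and the pendant edges at $t$ on $g$ and $c-1$ further hyperedges. At least $k-1-c$ members of $F_1$ remain for the other $k-1-c$ edges. It remains to place $p$ and finish.

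If $T$ has a matching of $(2L+1)^2+2$ edges, put $p$ on an unused vertex of $f\cap S_0$ and use (C). Otherwise $a=O(1)$, since a tree with $a$ inner vertices has a matching of size at least $a/2$. As $c\le\frac{k-1}2$, some vertex $y'\ne t$ then has more than $2L$ pendant edges. Put $y'$ on $v$. If $p\ne y'$, put $p$ on an unused vertex of $f\cap S_0$. Now use (B). In both cases $T$ is placed, and this contradiction completes the proof.
\end{proof}

\end{document}
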